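# Hopf Algebras of Dimension 40

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field of characteristic zero, the Hopf algebras of dimension $p$, $p^2$, $pq$ and $2p^2$ are known. Dimension $8p$ behaves differently, because there the coradical can fail to be a subalgebra both for a Hopf algebra and for its dual. The non-semisimple Hopf algebras of dimension $24$ were classified recently by Ng and Wang.

In this paper we settle the next case. We show that a non-semisimple Hopf algebra of dimension $40$ is pointed, has a pointed dual, or is one of exactly five further Hopf algebras. All of these are described by generators and relations, up to duality.

The main step is the following. If neither the Hopf algebra nor its dual has the Chevalley property, then one of the two has a group-like element of order $5$. We prove this by passing from a Hopf subalgebra of index $5$ to a coideal subalgebra of the dual, which turns out to be separable.

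## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. A finite group $G$ gives two Hopf algebras of dimension $|G|$, the group algebra $kG$ and the function algebra $k^G$. To list the groups of order $40$, one starts from the Sylow theorems, which provide a normal subgroup of order $5$ and a subgroup of order $8$.

The corresponding classification problem for Hopf algebras goes back to Kaplansky. Lagrange's theorem has an analogue here [N-Z], but the Sylow theorems are not available. Complete answers are known in dimension $p$ [Z], $p^2$ [Ng1], $2p$ [Ng2], $2p^2$ [H-N] and, since very recently, $pq$ [Z-L-Y]. They are also known in dimension $4p$ for $p\le 11$ [C-N]. In all these cases, a non-semisimple Hopf algebra is pointed or has a pointed dual.

This is no longer true in dimension $8p$. Say that a Hopf algebra has the *Chevalley property* if its coradical is a Hopf subalgebra. Beattie and García [B-G] restricted the possible groups of group-like elements in dimension $8p$. Non-pointed examples with the Chevalley property were studied in [B-G-N-R]. Ng and Wang then classified the non-semisimple Hopf algebras of dimension $24$ [N-W, Theorem 6.18]. Their list contains a dual pair in which neither member has the Chevalley property. To our knowledge, $p=3$ is the only odd prime for which dimension $8p$ has been settled.

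We treat $p=5$. The Hopf algebras $\mathcal H_1,\mathcal H_2,\mathcal H_3$ in the statement are defined in section 3.

**Theorem.** *Let $H$ be a non-semisimple Hopf algebra of dimension $40$. Then either $H$ or $H^*$ is one of the pointed Hopf algebras of proposition 4.2, or $H$ is isomorphic to exactly one of*
$$\mathcal H_1\cong\mathcal H_1^*,\qquad \mathcal H_2,\qquad \mathcal H_2^*,\qquad \mathcal H_3,\qquad \mathcal H_3^*.$$

In section 2 we collect some facts about injective comodules and the square of the antipode. Counting dimensions of projective covers and using vanishing traces is a method from [E-G], [Ng2] and [C-N]. Projective covers and Hopf subalgebras of dimension $8$ are also used in [N-W].

In section 3 we construct the examples. In section 4 we treat Hopf algebras with the Chevalley property, and in section 5 those with a group-like element of order $p$. These three sections are valid in dimension $8p$ for every prime $p\ge5$. They overlap with [B-G], [B-G-N-R] and [N-W], and we claim no priority for the examples. We include proofs in order to have the precise statements that we need.

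The main work is in sections 6 and 7. There we exclude, in dimension $40$, the case in which neither side has the Chevalley property and all group-like elements have order a power of $2$. These two sections use $p=5$. We do not settle dimension $8p$ for larger $p$, and we do not list the semisimple Hopf algebras.

We now fix some conventions. Hopf algebras and comodules are finite-dimensional, and comodules are right comodules. We write $G(H)$ for the group of group-like elements and identify it with the set of one-dimensional comodules. The trivial comodule is $\mathbf 1$. The dihedral group of order $2p$ is $D_p$, and $i$ is a square root of $-1$. We use the Sweedler notation. General references are [Mo] and [E-G-N-O].

The following results are used throughout.

- The dimension of a Hopf subalgebra divides $\dim H$ [N-Z]. The coinvariants of a Hopf surjection $H\to K$ have dimension $\dim H/\dim K$.
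- $H$ is semisimple if and only if it is cosemisimple, if and only if $S^2=\mathrm{id}$ (Larson and Radford, see [Mo]).
- The order of $S^2$ divides $2\,\mathrm{lcm}(|G(H)|,|G(H^*)|)$ [R].

We also need the classification in smaller dimensions; see [St], [A-N, A.1], [Ma], [Ng2] and the summary in [B-G, section 2]. Here $p$ is an odd prime.

- Hopf algebras of dimension $2$, $p$ or $2p$, and semisimple ones of dimension $4$, are group algebras, except for $k^{D_p}$.
- Exactly two semisimple Hopf algebras of dimension $4p$ are neither commutative nor cocommutative. They were constructed by Gelaki.
- Exactly one Hopf algebra of dimension $8$ is neither semisimple nor pointed.
- A non-semisimple pointed Hopf algebra of dimension $4p$ is generated by a cyclic group of order $2p$ and one skew-primitive element $x$. Either $x^2=0$ and $x$ generates the radical, or it is the Hopf algebra $P_p$ of section 3.
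- The pointed Hopf algebras of dimension $4$, $8$ and $4p$ satisfy $S^4=\mathrm{id}$.

## 2. Comodules and the Square of the Antipode

Let $H$ be a non-semisimple Hopf algebra. For a simple comodule $V$, let $C_V$ be its coefficient coalgebra and $I(V)$ its injective hull. Put
$$\pi(V)=\dim I(V),\qquad \pi=\pi(\mathbf 1)\ge2,\qquad n=|G(H)|.$$
We have
$$\dim H=\sum_V\dim V\cdot\pi(V),\tag{1}$$
and we call $\dim V\cdot\pi(V)$ the *contribution* of $V$. The multiplicity $[X:V]$ of $V$ in a comodule $X$ is $\dim\mathrm{Hom}(X,I(V))$. For the regular comodule, $[H:V]=\pi(V)$.

Injective comodules are the same as projective ones. They are preserved by duality and by tensoring with any comodule. The comodule $I(V)$ has a simple top of the same dimension as $V$. So $\pi(V)\ge2\dim V$ unless $V$ is injective. The number $\pi(V)$ does not change when $V$ is replaced by its dual or is tensored with a group-like element. For all this, see [E-G-N-O, chapter 6].

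We take duals in such a way that $V\otimes V^*$ is the comodule algebra $\mathrm{End}(V)$. By adjunction,
$$X\otimes I(\mathbf 1)\cong\bigoplus_Z I(Z)^{[X^*\otimes Z:\mathbf 1]}.\tag{2}$$

The group $G(H)$ acts on the simple comodules by left tensoring. The order of the stabilizer of $V$ divides $(\dim V)^2$, by [N-Z] applied to $C_V$. A group-like element $\gamma$ embeds in $\mathrm{End}(V)$ if and only if it stabilizes $V$. In that case its image is unique and is spanned by an invertible operator $D_\gamma$.

There are no non-zero primitive elements, so $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)=0$.

Suppose that a simple comodule $V$ of dimension $d>1$ is a composition factor of $I(\mathbf 1)$. Then there is a non-zero map $I(\mathbf 1)\to I(V)$. So $I(V)$ has a one-dimensional factor, besides its socle and its top. This gives
$$\pi\ge d+2,\qquad \pi(V)\ge 2d+1.\tag{3}$$

Suppose instead that all factors of $I(\mathbf 1)$ are one-dimensional. The same argument shows that $I(V)$ has no one-dimensional factor when $\dim V>1$. Every comodule then has a canonical decomposition
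$$X=X'\oplus X'',\tag{4}$$
where all factors of $X'$ are one-dimensional and no factor of $X''$ is. The summand $H'$ of the regular comodule is a non-semisimple pointed Hopf subalgebra of dimension $n\pi$.

Next we bring in the antipode.

**2.1 Definition.** A *twisted automorphism* of a comodule $(X,\delta)$ is a linear bijection $g$ of $X$ such that $\delta g=(g\otimes S^2)\delta$. A simple comodule is *stable* if it has a twisted automorphism.

A twisted automorphism is the same as an isomorphism $X^{**}\to X$. On a simple comodule it is unique up to a scalar, and it can be normalized so that its order divides that of $S^2$. It induces the twisted automorphism $D\mapsto gDg^{-1}$ of $\mathrm{End}(X)$. The functional $D\mapsto\mathrm{Tr}(g^{-1}D)$ is a comodule map $\mathrm{End}(X)\to\mathbf 1$. If $g$ is a scalar, then $S^2$ is the identity on the coefficients of $X$.

**2.2 Lemma.** *Let $g$ be a twisted automorphism of $X$.*

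*i) If $X$ is injective, then $\mathrm{Tr}\,g=0$.*

*ii) If all composition factors of $X$ are stable, then $X$ has a $g$-invariant composition series.*

*iii) If the twisted automorphisms of all stable composition factors of $X$ have trace zero, then $\mathrm{Tr}\,g=0$.*

*iv) If the order of $S^2$ is a power of $2$, then $\pi(V)$ is even for every stable $V$. In particular $\pi$ is even.*

**Proof.** i) If $\mathrm{Tr}\,g^{-1}\ne0$, then $\mathbf 1$ is a direct summand of the injective comodule $\mathrm{End}(X)$, and $H$ is cosemisimple. So $\mathrm{Tr}\,g^{-1}=0$. Applying this to $X^*$ gives $\mathrm{Tr}\,g=0$.

ii) and iii) The socle series is $g$-invariant, so we may assume that $X$ is semisimple. Then $g$ permutes the isotypic components and moves every component of non-stable type. On a component $\mathrm{Hom}(V,X)\otimes V$ of stable type, $g$ is the tensor product of a linear operator and a twisted automorphism of $V$. Both statements follow.

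iv) Let $m$ be the order of $S^2$. As $I(V)^{**}\cong I(V)$, there is a twisted automorphism $g$ of $I(V)$. Then $g^m$ is a comodule map. The unipotent part of $g$ is a polynomial in $g^m$, so we may replace $g$ by its semisimple part. Now $g^m$ is a scalar because $I(V)$ is indecomposable, and we may assume $g^m=1$. By i), we have a vanishing sum of $\pi(V)$ roots of unity of $2$-power order. Such a sum has an even number of terms. $\blacksquare$

For a semisimple Hopf subalgebra, the contributions can be computed.

**2.3 Lemma.** *The simple comodules of a semisimple Hopf subalgebra $F$ of $H$ together contribute $\pi\dim F$ to (1).*

**Proof.** Let $c$ be their total contribution. For a simple $F$-comodule $V$, the injective comodule $F\otimes I(V)$ contains $F\otimes V\cong F^{\dim V}$. Hence $\dim F\cdot\pi(V)\ge c\dim V$. If we multiply by $\dim V$ and sum over $V$, both sides give $c\dim F$. So all these inequalities are equalities. Now take $V=\mathbf 1$. $\blacksquare$

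Finally, let $K$ be the Hopf subalgebra generated by the coradical of $H$. Its wedge powers form a Hopf algebra filtration, and $\mathrm{gr}\,H\cong R\#K$ [A-C]. Here $R=\bigoplus_j R(j)$ is a connected graded Hopf algebra in the category of Yetter–Drinfeld modules over $K$. It is called the *diagram*. If $K\ne H$, then $R(1)\ne0$. The sequence $\dim R(j)$ is symmetric [A-G].

## 3. The Examples

In sections 3, 4 and 5, $p\ge5$ is a prime.

We begin with quantum lines over a semisimple Hopf algebra $K$; compare [C-D-M-M] and [B-G-N-R]. Let $g\in G(K)$, and let $\chi$ be a character of $K$ such that $\chi(g)=-1$ and
$$g\sum\chi(h_{(1)})h_{(2)}=\sum h_{(1)}\chi(h_{(2)})\,g\qquad(h\in K).\tag{5}$$
Condition (5) says that $g$ and $\chi$ define a one-dimensional Yetter–Drinfeld module. Let $H(K,g,\chi,\mu)$ be generated by $K$ and $x$, with
$$hx=\sum\chi(h_{(1)})\,xh_{(2)},\qquad x^2=\mu(1-g^2),\qquad\Delta(x)=x\otimes1+g\otimes x.$$
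For $\mu=0$ this is a bosonization, of dimension $2\dim K$.

**3.1 Example.** Fix a reflection $s\in D_p$, and let $\mathrm{sgn}$ be the sign character of $D_p$. Let $K_\pm$ be generated by $k^{D_p}$ and a group-like element $v$, with
$$(vfv^{-1})(y)=f(sys),\qquad v^2=1\ \text{ in }K_+,\qquad v^2=\mathrm{sgn}\ \text{ in }K_-.$$
These Hopf algebras are semisimple of dimension $4p$, and neither commutative nor cocommutative. Their groups of group-like elements are not isomorphic. So they are the two Hopf algebras of Gelaki.

Define a character of $K_+$ by $\chi(f)=f(s)$ and $\chi(v)=-1$. Then (5) holds with $g=v$. We put $\mathcal H_1=H(K_+,v,\chi,0)$. It has $K_+$ both as its coradical and as its maximal semisimple quotient.

**3.2 Example.** Let $Q=C_p\rtimes C_4$, where the generator of $C_4$ acts by inversion. Let $z$ be the central involution, $\chi$ the evaluation at $z$, and $g\in k^Q$ a character of order $4$. In $k[x]\#k^Q$, the element $x^2-(1-g^2)$ is central and skew-primitive. So $\mathcal H_2=H(k^Q,g,\chi,1)$ has dimension $8p$, and its coradical is $k^Q$.

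As an algebra, $\mathcal H_2$ is a product of four-dimensional algebras indexed by $Q/\langle z\rangle$. In $p$ of them $x^2=0$. In the other $p$ we have $x^2=2$, and these are matrix algebras. So the coradical of $\mathcal H_2^*$ has dimension $6p$.

The third example is an extension of Radford's pointed Hopf algebra $P_p$ of dimension $4p$. This is generated by a group-like element $a$ and an element $x$, with
$$a^{2p}=1,\qquad ax=-xa,\qquad x^2=1-a^2,\qquad \Delta(x)=x\otimes1+a\otimes x.$$

**3.3 Notation.** Write $a=\sigma b$, where $\sigma$ has order $2$ and $b$ is central of order $p$. Let $\beta$ be the square root of $b$ in $\langle b\rangle$. As $p$ is odd, $1+b$ is invertible. Put
$$\eta=\frac{x}{1+b},\qquad T=\eta^2=\frac{1-b}{1+b},\qquad c=\frac{\beta+\beta^{-1}}2,\qquad J=1\otimes1+\eta\sigma\otimes\eta.$$
The algebra $P_p$ is presented by $\sigma^2=b^p=1$, $b$ central, $\sigma\eta=-\eta\sigma$ and $\eta^2=T$. So there is an algebra automorphism $\varphi$ with
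$$\varphi(\sigma)=\sigma,\qquad\varphi(b)=b^{-1},\qquad\varphi(\eta)=i\eta.$$
It fixes the unit $\sigma c$, and $\varphi^2$ is conjugation by $\sigma c$.

**3.4 Lemma.** *The element $J$ is invertible and commutes with $\sigma\otimes\sigma$. For all $h\in P_p$,*
$$\Delta(\eta)J=\eta\otimes1+\sigma\otimes\eta,\tag{6}$$
$$\Delta(\varphi(h))\,J=J\,(\varphi\otimes\varphi)\Delta(h),\tag{7}$$
$$\Delta(c)=J\,(\varphi\otimes\varphi)(J)\,(c\otimes c).\tag{8}$$

**Proof.** Put $\eta_1=\eta\otimes1$ and $\eta_2=\sigma\otimes\eta$. For central elements, let the indices $1,2$ denote the two tensor factors. Then $\eta_1$ and $\eta_2$ anticommute, $\eta_j^2=T_j$ and $J=1+\eta_1\eta_2$. Clearly $J$ commutes with $\sigma\otimes\sigma$.

With $J'=(\varphi\otimes\varphi)(J)=1-\eta_1\eta_2$, we find
$$JJ'=1+T_1T_2=\frac{2(1+b_1b_2)}{(1+b_1)(1+b_2)}=\frac{\Delta(c)}{c\otimes c}.$$
This proves (8) and the invertibility of $J$. Next,
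$$\Delta(\eta)=\frac{(1+b_1)\eta_1+b_1(1+b_2)\eta_2}{1+b_1b_2}=\frac{(1+T_2)\eta_1+(1-T_1)\eta_2}{1+T_1T_2}=\frac{(\eta_1+\eta_2)J'}{1+T_1T_2},$$
which is (6).

It is enough to check (7) on generators, and it is clear for $\sigma$ and $b$. For $\eta$, formula (6) shows that the left side is $i(\eta_1+\eta_2)$ and the right side is $iJ(\eta_1+\eta_2)J'^{-1}$. These agree because $\eta_1\eta_2$ anticommutes with $\eta_1+\eta_2$. $\blacksquare$

The element $t$ in the next result has a coproduct of the same form as a quantum Weyl group element.

**3.5 Proposition.** *There is a Hopf algebra $\mathcal H_3=P_p\oplus P_pt$ of dimension $8p$ with*
$$th=\varphi(h)t\quad(h\in P_p),\qquad t^2=\sigma c,\qquad\Delta(t)=J(t\otimes t).$$
*The coradicals of $\mathcal H_3$ and $\mathcal H_3^*$ have dimension $6p$ and $8p-4$. In particular, neither has the Chevalley property.*

**Proof.** By the properties of $\varphi$ in 3.3, the relations define a crossed product of $P_p$ by $C_2$. By (7) and (8), $\Delta$ extends to an algebra map. So does the counit, with $\epsilon(t)=1$. Consider the matrix
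$$u=\begin{pmatrix}t&\eta\sigma t\\ \eta t&\sigma t\end{pmatrix}=\begin{pmatrix}1&\eta\\ \eta&1\end{pmatrix}\begin{pmatrix}1&0\\0&\sigma\end{pmatrix}t.\tag{9}$$
We have $\Delta(u_{jl})=\sum_m u_{jm}\otimes u_{ml}$. For $u_{11}$ this is the definition of $\Delta(t)$, and for $u_{21}$ it is (6). The other two cases follow on multiplying by $\sigma\otimes\sigma$.

So $P_pt$ is the direct sum of the $p$ matrix coalgebras spanned by the entries of the matrices $b^ju$. This proves the coalgebra axioms. These matrices are invertible because $1-T$ is. Hence the identity map is convolution invertible, and $\mathcal H_3$ is a Hopf algebra. Its coradical has dimension $2p+4p$.

As an algebra, $P_p$ is the product of its quotients by $b-\zeta$, where $\zeta^p=1$. For $\zeta\ne1$ the quotient is $M_2(k)$, and $t$ interchanges the factors for $\zeta$ and $\zeta^{-1}$. This gives $(p-1)/2$ factors $M_4(k)$ of $\mathcal H_3$. The remaining factor has relations $t^4=1$, $t\eta=i\eta t$ and $\eta^2=0$. So the maximal semisimple quotient of $\mathcal H_3$ has dimension $8p-4$.

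Neither $6p$ nor $8p-4$ divides $8p$. $\blacksquare$

## 4. The Chevalley Property

We first exclude some coradicals.

**4.1 Lemma.** *Let $H$ be non-semisimple, of dimension dividing $8p$, and suppose that its coradical $K$ is a Hopf subalgebra. Then $\dim K\ne8$, and $K$ is neither $kD_p$ nor $k^{D_p}$.*

**Proof.** Suppose $\dim K=8$. We may replace $H$ by $R\#K$. Then $G(H)=G(K)$ and $G(H^*)=G(K^*)$ are $2$-groups, so $\pi$ is even by 2.2. But $\pi=p$ by 2.3.

In the other two cases $\dim R\le4$. The Yetter–Drinfeld categories of $kD_p$ and $k^{D_p}$ are braided equivalent. So $R$ contains the Nichols algebra of a simple Yetter–Drinfeld module $X$ over $D_p$.

- If $X$ is supported on the identity, this is a symmetric algebra.
- If $X$ is supported on the reflections, then $\dim X=p\ge5$.
- Otherwise $X$ has a homogeneous basis $x_1,x_2$, and the braiding acts on $x_j\otimes x_j$ by a $p$-th root of unity. Then $1,x_1,x_2,x_1^2,x_2^2$ are linearly independent.

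Each case contradicts $\dim R\le4$. $\blacksquare$

Suppose now that $\dim H=8p$ and that the coradical $K$ is a Hopf subalgebra of dimension $4p$. Then $R=k[x]/(x^2)$ is the Nichols algebra of a pair $(g,\chi)$ as in section 3. By [A-V, Proposition 2.4], there is a Hopf surjection $k[x]\#K\to H$ which is the identity on $K$.

The element $x^2$ is skew-primitive of type $(g^2,1)$. Non-trivial skew-primitive elements of type $(\gamma,1)$ exist in $H$ only for $\gamma=g$. So $x^2=\mu(1-g^2)$ for some scalar $\mu$. After rescaling $x$,
$$H\cong H(K,g,\chi,\mu),\qquad\mu\in\{0,1\}.\tag{10}$$

The pointed case follows from known results.

**4.2 Proposition.** *A non-semisimple pointed Hopf algebra of dimension $8p$ is one of the following.*

*i) $H(k\Gamma,g,\chi,\mu)$ with $|\Gamma|=4p$, where $g$ is central, and $\mu=0$ unless $\chi^2=1$.*

*ii) A lifting of a quantum plane over $\Gamma=C_{2p}$. It is generated by $\Gamma$ and $x_1,x_2$, with $\Delta(x_j)=x_j\otimes1+g_j\otimes x_j$ and*
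$$\gamma x_j=\chi_j(\gamma)x_j\gamma,\qquad x_j^2=\mu_j(1-g_j^2),\qquad x_1x_2-\chi_2(g_1)x_2x_1=\lambda(1-g_1g_2).$$
*Here $\chi_j(g_j)=-1$ and $\chi_1(g_2)\chi_2(g_1)=1$. Moreover $\mu_j=0$ unless $\chi_j^2=1$, and $\lambda=0$ unless $\chi_1\chi_2=1$.*

**Proof.** Let $\Gamma=G(H)$. If $|\Gamma|=4p$, we use (10). The condition on $\mu$ comes from conjugating the relation for $x^2$ by $\Gamma$; when $g^2=1$ we may take $\mu=0$.

Otherwise, by 4.1, $\Gamma$ is abelian of order $1$, $2$, $4$, $p$ or $2p$. By [A], the diagram is then a Nichols algebra of diagonal type. Its dimension is the product of the heights of its root vectors, and these heights divide the exponent of $\Gamma$. This leaves only $\Gamma=C_{2p}$, with two root vectors of height $2$. So $R$ is a quantum plane, and its liftings are given in [A-S]. $\blacksquare$

**4.3 Proposition.** *Let $H$ be non-semisimple of dimension $8p$, with the Chevalley property. If neither $H$ nor $H^*$ is pointed, then $H\cong\mathcal H_1$ or $H\cong\mathcal H_2$.*

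**Proof.** The coradical $K$ is not a group algebra, so $\dim K=4p$ by 4.1. Hence (10) applies.

First let $K=k^Q$ with $Q$ non-abelian. By (5), $\chi$ is the evaluation at a central element $z$, and $g(z)=-1$. If $x^2=0$, then $H^*$ is pointed. So $\mu=1$ and $g^2\ne1$. The only non-abelian group of order $4p$ with a non-trivial center and a character of order greater than $2$ is the one in 3.2. An automorphism of this group interchanges its two characters of order $4$. So $H\cong\mathcal H_2$.

Now let $K=K_\pm$. The restriction of $\chi$ to $k^{D_p}$ is the evaluation at an element $y$ that commutes with $s$. If $g\in\{1,\mathrm{sgn}\}$, then (5) forces $y$ to be central, so $y=1$ and $\chi(g)=1$. This is not allowed.

So $g\in\{v,\mathrm{sgn}\cdot v\}$, and then (5) gives $y=s$. From $\chi(g)^2=1$ we get $\chi(v^2)=1$, hence $K=K_+$. Using the automorphism $v\mapsto\mathrm{sgn}\cdot v$, we may assume $g=v$. As $g^2=1$, we obtain $H\cong\mathcal H_1$. $\blacksquare$

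## 5. Group-like Elements of Order $p$

In this section we characterize $\mathcal H_3$.

**5.1 Lemma.** *Let $H$ be of dimension $8p$, neither semisimple nor pointed, and suppose that $p$ divides $n$. Then $H=P\oplus M$ is strongly $C_2$-graded, where $P$ is a non-semisimple pointed Hopf subalgebra of dimension $4p$. The subcoalgebra $M$ is a sum of $p$ matrix coalgebras of dimension $4$, and $G(H)$ permutes them transitively.*

**Proof.** Suppose that $I(\mathbf 1)$ has a factor $V$ of dimension $d>1$. By (3), the group-like elements contribute at least $4p$. If $p\nmid d$, the orbit of $V$ has at least $p$ elements and contributes at least $10p$. If $p\mid d$, then $V$ alone contributes more than $2p^2$. Both cases contradict (1).

So (4) gives $H=P\oplus M$, where $P$ is a proper non-semisimple pointed Hopf subalgebra of dimension divisible by $p$. Hence $\dim P=\dim M=4p$, $G(H)=C_{2p}$ and $\pi=2$.

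Let $V$ be a simple $M$-comodule. As $p^2>4p$, its dimension is prime to $p$. So its left orbit and its right orbit both have at least $p$ elements. By (1), $V$ is injective of dimension $2$, and each of these orbits has exactly $p$ elements and contains all simple $M$-comodules.

The involution $\sigma\in G(H)$ therefore stabilizes $V$, and so $V\otimes V^*=I(\mathbf 1)\oplus I(\sigma)$. Any two simple $M$-comodules can be written as $\gamma\otimes V$ and $V^*\otimes\gamma'$. It follows that $1\in M^2\subseteq P$. Clearly $PM$ and $MP$ lie in $M$. $\blacksquare$

**5.2 Proposition.** *Let $H$ be as in 5.1. If $H^*$ does not have the Chevalley property, then $H\cong\mathcal H_3$.*

**Proof.** Suppose first that $x^2=0$ in $P$. Then the radical $N=xP$ of $P$ is a Hopf ideal. The ideal $MNM$ of $P$ has square zero, so it lies in $N$, and therefore $MN=NM$. So $NH$ is a nilpotent Hopf ideal of $H$. The quotient is strongly $C_2$-graded with identity component $kC_{2p}$, hence semisimple. Then the radical of $H$ is a Hopf ideal, which means that $H^*$ has the Chevalley property.

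We conclude that $P=P_p$, and we use the notation of 3.3. Let $u$ be a multiplicative matrix that spans one of the simple subcoalgebras $C$ of $M$. Left multiplication by $\sigma$ is a coalgebra automorphism of $C$. So $\sigma u=GuG$ for a scalar matrix $G$ with $G^2=1$. The matrix
$$\begin{pmatrix}au&xu\\0&u\end{pmatrix}$$
is multiplicative, and the extension that it describes splits. So there is a scalar matrix $X$ with
$$xu=Xu-auX.\tag{11}$$

The subcoalgebras $C$, $aC$ and $a^2C$ are distinct. Comparing the components in $C$ of $\sigma xu=-x\sigma u$ gives $XG=-GX$. From (11) we also get $x^2u=X^2u-a^2uX^2$, and so $X^2=1$. After conjugating $u$ by a scalar matrix, we may assume that
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad G=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$
Put $t=u_{11}$. Then $u_{22}=\sigma t$ and $\sigma u_{12}=-u_{21}$. By (11),
$$xt=u_{21}-b\sigma u_{12}=(1+b)u_{21}.$$
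So $u$ has the form (9). In particular $\Delta(t)=J(t\otimes t)$, and $t$ is invertible because $u$ is.

Conjugation by $t$ gives an algebra automorphism $\psi$ of $P$, and it satisfies (7) with $\psi$ in the place of $\varphi$. Hence $\varphi^{-1}\psi$ is a Hopf algebra automorphism of $P_p$. Such an automorphism fixes $a$ and sends $x$ to $\lambda x+\lambda'(1-a)$. The relations force $\lambda'=0$ and $\lambda=\pm1$. So it is the identity or conjugation by $\sigma$. Since also $\Delta(\sigma t)=J(\sigma t\otimes\sigma t)$, we may replace $t$ by $\sigma t$ if necessary and assume $\psi=\varphi$.

By (8), the element $t^2(\sigma c)^{-1}$ of $P$ is group-like. It is central in $P$, because $\varphi^2$ is conjugation by $\sigma c$. So it is a power of $b$. It commutes with $t$, which inverts $b$, and therefore it equals $1$. We have now obtained all the defining formulas of $\mathcal H_3$. $\blacksquare$

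## 6. The Injective Hull of the Trivial Comodule

We now come to the remaining case. In this section, and in the next one up to proposition 7.3, we make the following assumption. Our aim is to show that it cannot hold.

**6.1 Assumption.** $H$ has dimension $40$, neither $H$ nor $H^*$ has the Chevalley property, and $G(H)$ and $G(H^*)$ are $2$-groups.

The assumption is self-dual. It implies that $H$ is not semisimple and that the order of $S$ is a power of $2$. So 2.2 iv) applies. Also, a non-stable simple comodule has at least four different iterated duals, all with the same contribution.

**6.2 Lemma.** *Every subcoalgebra on which $S^2$ is the identity lies in $kG(H)$.*

**Proof.** These subcoalgebras generate a semisimple Hopf subalgebra $F$ containing $G(H)$. Suppose $F\ne kG(H)$. Then $\dim F$ is $8$, $10$ or $20$. As $F$ is not the coradical, 2.3 gives $\pi\dim F<40$. So either $\dim F=8$ or $F\cong k^{D_5}$.

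The largest subcoalgebra with coradical $F$ is a Hopf subalgebra, and by 4.1 it equals $F$. Hence a simple comodule $Z$ in the second socle layer of $I(\mathbf 1)$ is not an $F$-comodule. In particular $\dim Z>1$. By (3), $\pi\ge4$ and $Z$ contributes at least $10$. Then (1) gives $40\ge32+10$, a contradiction. $\blacksquare$

This restricts the two-dimensional comodules considerably. We use two known facts about a non-semisimple Hopf algebra $K$ generated by an $S$-invariant simple subcoalgebra of dimension $4$.

- $K$ has a non-semisimple quotient Hopf algebra whose dual is pointed [Na, Proposition 1.3].
- $S^2$ has the same order on every non-semisimple quotient as on $K$ [G-V, Lemma 4.3].

**6.3 Lemma.** *Let $V$ be a stable simple comodule of dimension $2$. Then its twisted automorphisms have trace zero. All composition factors of $V\otimes V^*$ are one-dimensional, and exactly two of them are trivial. In particular $n\ge2$.*

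**Proof.** Normalize a twisted automorphism as $g=\mathrm{diag}(1,\omega)$. The order of $\omega$ is a power of $2$, and $\omega\ne1$ by 6.2. Let $W\subset\mathrm{End}(V)$ be the kernel of $D\mapsto\mathrm{Tr}(g^{-1}D)$.

Suppose that $\omega\ne-1$. Then $\mathrm{End}(V)=\mathbf 1\oplus W$. The comodule $W$ is self-dual, and conjugation by $g$ has the three distinct eigenvalues $1,\omega,\omega^{-1}$ on it.

We claim that $W$ is simple. If not, self-duality shows that it contains some $D_\gamma$ with $\gamma\ne1$. This operator is invertible and is an eigenvector for conjugation by $g$, so it is diagonal. Both $D_\gamma$ and $D_\gamma^{-1}$ span non-trivial subcomodules, so both lie in $W$. This gives $\omega^2=1$, a contradiction. So the claim holds.

By 2.2 i), neither $V$ nor $W$ is injective. So $V$ contributes at least $8$, and the orbit of $W$, which has $n$ elements, contributes at least $18n$. Hence $n=1$. As $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)=0$, the comodule $I(\mathbf 1)$ has a factor $Z$ of dimension greater than $1$, and $\pi\ge4$.

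If $V\not\cong V^*$, then $\mathbf 1,V,V^*,W$ contribute at least $4+8+8+18=38$. Applying (3) to $Z$ raises this bound by at least $4$ if $Z\in\{V,V^*\}$, by at least $3$ if $Z=W$, and by at least $10$ otherwise. This is impossible, so $V\cong V^*$.

We can now apply the two facts above to the Hopf subalgebra generated by $C_V$. We obtain a pointed Hopf algebra of dimension dividing $40$ with $S^4\ne\mathrm{id}$. Its dimension must be $40$. Then $H^*$ is pointed, against 6.1.

We conclude that $\omega=-1$. Now $k1\subset W$, and conjugation by $g$ acts on $W/k1$ as $-1$. By 6.2, $W/k1$ is a direct sum of two one-dimensional comodules. Neither is trivial, because $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)=0$ and $\mathbf 1$ embeds only once in $\mathrm{End}(V)$. $\blacksquare$

The main result of this section is the following.

**6.4 Proposition.** *All composition factors of $I(\mathbf 1)$ are one-dimensional.*

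**Proof.** Let $V$ be a factor of dimension $d>1$. By (1) and (3), $d\le3$ and $V$ is stable. So $\pi(V)$ is even, and $\pi(V)\ge2d+2$.

*First suppose that we can take $d=2$.* By 6.3, applied to $V^*$, we have $[V^*\otimes V:\mathbf 1]=2$. Then (2) gives $\pi\ge\pi(V)\ge6$.

The comodule $\mathrm{End}(V)$ is not semisimple, so the stabilizer of $V$ has order at most $2$. If $n\ge4$, the group-like elements and the orbit of $V$ would contribute at least $24+24$. So $G(H)=\{1,f\}$ has order $2$.

The comodules $\mathbf 1,f,V$ contribute at least $24$, which leaves at most $16$ for the other simple comodules. We go through the possible dimensions.

- Those of dimension $3$ come in pairs, so there are none.
- One of dimension $4$ would be injective and would be the only other simple comodule. The comodules with factors in $\{\mathbf 1,f,V\}$ would then define a Hopf subalgebra of dimension $24$, which is impossible.
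- One of dimension $2$, say $X$, is not injective, since $X\otimes X^*$ is too small to contain $I(\mathbf 1)$. So there are at most two of these, and they are stable.

Thus every simple comodule $X$ other than $\mathbf 1$ and $f$ is stable of dimension $2$. In the Grothendieck ring, put $\rho=1+f$. By 6.3, $XX^*=X^*X=2\rho$. Computing $XX^*X$ in two ways shows that $\rho$ is central.

Let $X,Y$ be simple of dimension $2$, and let $Z$ be a factor of $X\otimes Y$. All factors of $Z\otimes Y^*$ lie in the orbit of $X$, so $ZY^*\rho=(\dim Z)X\rho$. Multiplying by $Y$ gives
$$4Z\rho=(\dim Z)XY\rho.$$
It follows that the elements $X\rho/(2\dim X)$, one for each orbit of simple comodules, form a group $\Lambda$ with identity $\rho/2$.

The class $[H]=\sum\pi(X)X$ is a linear combination of the elements of $\Lambda$. The coefficient of an element is the contribution of the corresponding orbit. Since $X[H]=(\dim X)[H]$, these coefficients are all equal. So $40=2\pi|\Lambda|$. As $\pi\ge6$ and $|\Lambda|\ge2$, we find $|\Lambda|=2$.

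Let $K$ be the Hopf subalgebra generated by the coradical. It is graded by $\Lambda$. Its identity component is pointed, is not semisimple, has two group-like elements, and has dimension dividing $20$. So this component has dimension $4$, and $K$ is the Hopf algebra of dimension $8$ that is neither semisimple nor pointed.

The diagram $R$ therefore has dimension $5$. By [N-Z], any simple Yetter–Drinfeld submodule of $R(1)$ generates $R$. So $R(1)$ is simple. The simple Yetter–Drinfeld modules over this $K$ have dimension $1$ or $2$ [G-J]. The symmetry of the sequence $\dim R(j)$ excludes dimension $2$.

So $R=k[y]/(y^5)$, and the braiding of $y$ with itself is a primitive fifth root of unity. But it is the value of a character at an element of $G(K)$, and so it is $\pm1$. This is a contradiction.

*Now suppose that $d=3$.* Each element of the orbit of $V$ contributes at least $24$, so $n=1$. Also $\pi\ge6$. This leaves at most $10$ for the other simple comodules, which are therefore stable. There is none of dimension $2$, by 6.3. One of dimension $3$ would be injective, against 2.2 iv).

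So $\mathbf 1$ and $V$ are the only simple comodules. The number $m=[V\otimes V:\mathbf 1]$ is $3$, $6$ or $9$. By (2) and (1),
$$3\pi=m\,\pi(V),\qquad\pi+3\pi(V)=40.$$
Hence $(\pi,\pi(V))$ is $(10,10)$ or $(16,8)$.

Put $r=\dim\mathrm{Hom}(I(V),I(\mathbf 1))$. Both injective hulls have their top isomorphic to their socle, so $r=[I(V):\mathbf 1]=[I(\mathbf 1):V]$. We have
$$r\equiv\pi(V)\pmod 3,\qquad r\le\pi(V)-6,\qquad 3r<\pi.$$
So either $r=1$ and $[I(\mathbf 1):\mathbf 1]=7$, or $r=2$ and $[I(\mathbf 1):\mathbf 1]=10$.

On the other hand, if $Y$ is a socle layer of $I(\mathbf 1)$, then the multiplicity of $\mathbf 1$ in the next layer is at most $\dim\mathrm{Ext}^1(\mathbf 1,Y)$. We know that $\mathrm{Ext}^1(\mathbf 1,\mathbf 1)=0$ and $\dim\mathrm{Ext}^1(\mathbf 1,V)\le r$. Therefore $[I(\mathbf 1):\mathbf 1]\le1+r^2$. This excludes both cases. $\blacksquare$

So the decomposition (4) is available. We denote the pointed Hopf subalgebra $H'$ by $P$. It is proper, it is not semisimple, and $G(P)$ is a $2$-group. Hence $\dim P$ is $4$ or $8$.

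## 7. Index Five and the Classification

We keep assumption 6.1. First we find a substitute for a Sylow $2$-subgroup.

**7.1 Lemma.** *$H$ has a Hopf subalgebra of dimension $8$.*

**Proof.** We may assume $\dim P=4$. Then $G(H)=\{1,f\}$ and $\pi=2$. The simple comodules of dimension greater than $1$ contribute $36$ in total.

Let $V$ be one of them, of dimension $d$, and let $\gamma\in G(H)$. The injective comodule $V\otimes I(\gamma)$ has the two factors $V$ and $V\otimes f$. It is their direct sum if $V$ is injective, and it is $I(V\otimes\gamma)$ otherwise. So $V$ contributes $d^2$ or $2d^2$. Moreover
$$[V^*\otimes V:\gamma]=\dim\mathrm{Hom}(V,V\otimes I(\gamma)).$$
Summing over $\gamma$, we see that $V^*\otimes V$ has $1$, $2$ or $4$ one-dimensional factors. Therefore the dimensions $d$ cannot all be divisible by $3$.

Comodules of odd dimension come in pairs, so $d\ne5$. Those of even dimension contribute multiples of $4$, and a pair of dimension $3$ contributes $18$ or $36$. So if $d=3$ occurs, the comodules of dimension $3$ account for the whole of $36$. The same is true if $d=6$ occurs. Both cases have just been excluded.

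Hence all contributions are $4$, $8$, $16$ or $32$. It follows that the number of injective simple comodules of dimension $2$ is odd. Duality and tensoring with $f$ on either side generate a $2$-group of permutations of these comodules. Let $V$ be a fixed point. Then $V\otimes V=I(\mathbf 1)\oplus I(f)$, and $P\oplus C_V$ is a Hopf subalgebra of dimension $8$. $\blacksquare$

We now apply this lemma to $H^*$. We get a Hopf surjection $q:H\to K$ with $\dim K=8$. Consider
$$B=\{h\in H\mid(q\otimes\mathrm{id})\Delta(h)=1\otimes h\}.$$
This is a right coideal subalgebra of dimension $5$, and it is invariant under $S^2$.

We use Skryabin's theorem [Sk, Theorem 6.1]: if $A$ is a right coideal subalgebra of $H$, then every relative Hopf module in $\mathcal M^H_A$ is a free $A$-module. It has two consequences here.

- The only right coideal subalgebras contained in $B$ are $k$ and $B$.
- The only right ideals of $B$ that are subcomodules are $0$ and $B$.

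The coideal subalgebra $B\cap P$ consists of the coinvariants of $q|_P$, so its dimension divides $8$. Hence it is $k$. By (4),
$$B=k1\oplus U,$$
where $U$ has dimension $4$ and has no one-dimensional factors. The summand $U$ is invariant under $S^2$, and $g=S^2|_U$ is a twisted automorphism.

**7.2 Proposition.** *The comodule $U$ is simple and not injective. The eigenvalues of $g$ are $1,1,\omega,\omega^{-1}$, with $\omega\ne\pm1$.*

**Proof.** Let $\lambda:B\to k$ be the projection along $U$. It is a comodule map. The set $\{a\in B\mid\lambda(aB)=0\}$ is a proper right ideal and a subcomodule, so it is zero. Thus $\lambda$ is a Frobenius form. Define the algebra automorphism $\nu$ of $B$ by $\lambda(ab)=\lambda(b\nu(a))$.

We first show that $\nu=S^{-2}|_B$. Because $\lambda$ is a comodule map,
$$\sum\lambda(a_{(1)}b)\,a_{(2)}=\sum\lambda(ab_{(1)})\,S(b_{(2)}).$$
Using this twice, we get
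$$\sum\lambda\big(b\,\nu(a)_{(1)}\big)S\big(\nu(a)_{(2)}\big)=\sum\lambda(ab_{(1)})\,b_{(2)}=\sum\lambda\big(b\,\nu(a_{(1)})\big)S^{-1}(a_{(2)}).$$
So $\Delta\nu=(\nu\otimes S^{-2})\Delta$, and $\tau=S^2\nu$ is an automorphism of the comodule algebra $B$. Such an automorphism is determined by the character $\epsilon\tau$. So there are finitely many of them, and $\tau$ has finite order.

Suppose that $\tau$ has an eigenvalue $\zeta\ne1$, and denote the eigenspaces by $B_\zeta$. They are subcomodules. The fixed algebra $B_1$ is a proper coideal subalgebra of $B$, so $B_1=k$. Also $B_\zeta B=B$. Hence there are $b\in B_\zeta$ and $b'\in B_{\zeta^{-1}}$ with $bb'=1$. Since $B_\zeta b'\subseteq k$, we get $B_\zeta=kb$. But $k1$ is the only one-dimensional subcomodule of $B$. So $\tau=\mathrm{id}$, as claimed.

Choose bases $(e_j)$ and $(f_j)$ of $B$ with $\lambda(f_je_l)=\delta_{jl}$. The element $\sum e_j\otimes f_j$ is coinvariant, and
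$$\sum ae_j\otimes f_j=\sum e_j\otimes f_ja\qquad(a\in B).$$
By coinvariance, $\sum e_jf_j$ is a scalar. Applying $\lambda$ shows that this scalar is $\mathrm{Tr}\,\nu$. It is a sum of five roots of unity of $2$-power order, so it is not zero. Therefore $B$ is separable, and $B\cong k^5$ or $B\cong k\times M_2(k)$.

By 6.2, $g$ is not a scalar. So $\nu\ne\mathrm{id}$, and $B\cong k\times M_2(k)$. On the second factor, write $\lambda=\mathrm{Tr}(Q\,\cdot\,)$. There $\nu$ is conjugation by $Q$, and $\sum e_jf_j$ has the component $\mathrm{Tr}(Q^{-1})1$. As $\nu$ has finite order, $Q$ is diagonalizable.

Let $\omega$ be the ratio of the eigenvalues of $Q$. We have $\omega\ne1$ because $\nu\ne\mathrm{id}$, and $\omega\ne-1$ because $\mathrm{Tr}(Q^{-1})\ne0$. The eigenvalues of $S^2$ on $B$ are $1,1,1,\omega,\omega^{-1}$. So those of $g$ are as stated.

In particular $\mathrm{Tr}\,g=2+\omega+\omega^{-1}\ne0$, and $U$ is not injective by 2.2 i). If $U$ were not simple, its factors would have dimension $2$. Then 6.3 and 2.2 iii) would give $\mathrm{Tr}\,g=0$. $\blacksquare$

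It remains to show that no such comodule exists.

**7.3 Proposition.** *No Hopf algebra satisfies assumption 6.1.*

**Proof.** The comodule $U$ contributes at least $32$. So it is the only simple comodule of dimension $4$, and all of $G(H)$ stabilizes it.

Let $E$ be the summand $\mathrm{End}(U)'$ in (4). It is a subalgebra, with socle $\bigoplus_\gamma kD_\gamma$. As $\mathrm{Tr}\,g^{-1}\ne0$, the subcomodule $k1$ is a direct summand of $E$. Multiplying by $D_\gamma$, we see that every $kD_\gamma$ is a direct summand. These are pairwise non-isomorphic, so the socle is a direct summand, and
$$E=\bigoplus_{\gamma\in G(H)}kD_\gamma.$$

*Suppose that $\dim P=8$.* By (1), $U$ is the only simple comodule of dimension greater than $1$. So all factors of $\mathrm{End}(U)''$ are isomorphic to $U$.

We have $gD_\gamma g^{-1}=c_\gamma D_\gamma$ for a scalar $c_\gamma$. Multiplication by $c_\gamma$ preserves the eigenvalues of $g$ with their multiplicities. Since $1$ is the only repeated eigenvalue, $c_\gamma=1$.

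Choose $m$ with $\omega^m=-1$. Then $\mathrm{Tr}\,g^m=0$, so conjugation by $g^m$ has trace $0$ on $\mathrm{End}(U)$. By 2.2 ii), $\mathrm{End}(U)''$ has an invariant composition series, and on each factor conjugation by $g$ induces a scalar multiple of $g$. So conjugation by $g^m$ has trace $0$ on $\mathrm{End}(U)''$ as well. But its trace on $E$ is $n$. This is a contradiction.

*Suppose that $\dim P=4$.* Then $G(H)=\{1,f\}$. By the proof of 7.1, there is exactly one further simple comodule $V$. It is injective of dimension $2$, and $V\otimes V$ has only one-dimensional factors.

Let $A$ be the sum of the copies of $V$ in $\mathrm{End}(U)$. Since $16-\dim E=14$ is not divisible by $4$, we have $A\ne0$. The subspace $E\oplus A$ is a $C_2$-graded subalgebra.

The subcomodule $AU$ of $U$ is non-zero, so $AU=U$ and hence $A^2\ne0$. As $A^2$ is both an ideal and a subcomodule of $E$, it contains some $D_\gamma$, and so $A^2=E$. The grading is therefore strong, and multiplication is an isomorphism $A\otimes_EA\to E$.

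The projection $A\otimes A\to A\otimes_EA$ has the colinear section
$$a\otimes b\mapsto\tfrac12\big(a\otimes b+aD_f\otimes D_f^{-1}b\big).$$
So $E$ is a direct summand of the injective comodule $A\otimes A$. Then $\mathbf 1$ is injective, and $H$ is semisimple. This is again a contradiction. $\blacksquare$

We can now put the results together. The examples are those of section 3 with $p=5$.

**7.4 Theorem.** *Up to isomorphism, there are exactly five non-semisimple Hopf algebras of dimension $40$ that are not pointed and do not have a pointed dual. They are*
$$\mathcal H_1\cong\mathcal H_1^*,\qquad\mathcal H_2,\qquad\mathcal H_2^*,\qquad\mathcal H_3,\qquad\mathcal H_3^*.$$
*Every other non-semisimple Hopf algebra of dimension $40$ is one of those in proposition 4.2, or the dual of one.*

**Proof.** Let $H$ be non-semisimple of dimension $40$, with neither $H$ nor $H^*$ pointed. If one of the two has the Chevalley property, then that one is $\mathcal H_1$ or $\mathcal H_2$, by 4.3. If neither has it, then by 7.3 one of the two has a group-like element of order $5$. By 5.2, that one is $\mathcal H_3$.

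The coradical of $\mathcal H_1^*$ is the Hopf subalgebra $K_+^*$, which is neither commutative nor cocommutative. So $\mathcal H_1^*\cong\mathcal H_1$ by 4.3.

By section 3, the dimensions of the coradical of $H$ and of $H^*$ are, for the five Hopf algebras in the order given,
$$(20,20),\qquad(20,30),\qquad(30,20),\qquad(30,36),\qquad(36,30).$$
So they are pairwise non-isomorphic. None of these coradicals is a group algebra, so none of the five is pointed or has a pointed dual. The last statement of the theorem is proposition 4.2. $\blacksquare$

## References

[A] I. Angiono, On Nichols algebras of diagonal type, J. Reine Angew. Math. 683 (2013), 189–251.

[A-C] N. Andruskiewitsch and J. Cuadra, On the structure of (co-Frobenius) Hopf algebras, J. Noncommut. Geom. 7 (2013), 83–104.

[A-G] N. Andruskiewitsch and M. Graña, Braided Hopf algebras over non-abelian finite groups, Bol. Acad. Nac. Cienc. (Córdoba) 63 (1999), 45–78.

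[A-N] N. Andruskiewitsch and S. Natale, Counting arguments for Hopf algebras of low dimension, Tsukuba J. Math. 25 (2001), 187–201.

[A-S] N. Andruskiewitsch and H.-J. Schneider, Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$, J. Algebra 209 (1998), 658–691.

[A-V] N. Andruskiewitsch and C. Vay, Finite dimensional Hopf algebras over the dual group algebra of the symmetric group in three letters, arXiv:1010.5953.

[B-G] M. Beattie and G. A. García, Classifying Hopf algebras of a given dimension, Contemp. Math. 585 (2013), 125–152; corrected version arXiv:1206.6529.

[B-G-N-R] M. Beattie, G. A. García, S.-H. Ng and J. Roat, Nonsemisimple Hopf algebras of dimension $8p$ with the Chevalley property, arXiv:1803.00271.

[C-D-M-M] C. Călinescu, S. Dăscălescu, A. Masuoka and C. Menini, Quantum lines over non-cocommutative cosemisimple Hopf algebras, J. Algebra 273 (2004), 753–779.

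[C-N] Y.-L. Cheng and S.-H. Ng, On Hopf algebras of dimension $4p$, arXiv:1005.1267.

[E-G] P. Etingof and S. Gelaki, On Hopf algebras of dimension $pq$, J. Algebra 277 (2004), 668–674.

[E-G-N-O] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, Tensor Categories, Amer. Math. Soc., 2015.

[G-J] G. A. García and J. M. Jury Giraldi, On Hopf algebras over quantum subgroups, J. Pure Appl. Algebra 223 (2019), 738–768.

[G-V] G. A. García and C. Vay, Hopf algebras of dimension 16, Algebr. Represent. Theory 13 (2010), 383–405.

[H-N] M. Hilgemann and S.-H. Ng, Hopf algebras of dimension $2p^2$, J. London Math. Soc. 80 (2009), 295–310.

[Ma] A. Masuoka, Semisimple Hopf algebras of dimension $2p$, Comm. Algebra 23 (1995), 1931–1940.

[Mo] S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS 82, Amer. Math. Soc., 1993.

[Na] S. Natale, Hopf algebras of dimension 12, Algebr. Represent. Theory 5 (2002), 445–455.

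[Ng1] S.-H. Ng, Non-semisimple Hopf algebras of dimension $p^2$, J. Algebra 255 (2002), 182–197.

[Ng2] S.-H. Ng, Hopf algebras of dimension $2p$, Proc. Amer. Math. Soc. 133 (2005), 2237–2242.

[N-W] S.-H. Ng and X. Wang, On stable twist 2-groups of quasi-Hopf algebras, arXiv:2610.40228.

[N-Z] W. D. Nichols and M. B. Zoeller, A Hopf algebra freeness theorem, Amer. J. Math. 111 (1989), 381–385.

[R] D. E. Radford, The order of the antipode of a finite dimensional Hopf algebra is finite, Amer. J. Math. 98 (1976), 333–355.

[Sk] S. Skryabin, Projectivity and freeness over comodule algebras, Trans. Amer. Math. Soc. 359 (2007), 2597–2623.

[St] D. Ştefan, Hopf algebras of low dimension, J. Algebra 211 (1999), 343–361.

[Z] Y. Zhu, Hopf algebras of prime dimension, Int. Math. Res. Not. 1994, 53–59.

[Z-L-Y] X. Zhen, G. Liu and J. Yu, Hopf algebras of dimension $pq$ are trivial, arXiv:2611.39864.
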